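\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sm}{\setminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the upper bound theorem for Minkowski sums of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
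We give a short, self-contained proof of the tight upper bound on the number of
$k$-faces of a Minkowski sum $P_1+\cdots+P_r$ of $d$-polytopes in $\reals^d$ with
prescribed numbers of vertices, together with the case of equality. The theorem is
due to Adiprasito and Sanyal, who used commutative algebra; Karavelas and Tzanaki
treated the case $r<d$ by stellar subdivisions and shellings. We split the face
numbers of the sum into one polynomial for each subfamily of the summands. These
polynomials are palindromic by Euler's relation, and their lower halves are bounded
by one double count and one linear programming argument. The proof applies to all
$r\ge1$ and gives the bound in closed form. Tightness follows from Rolle's theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Minkowski sum $A_1+\cdots+A_r$ of subsets of $\reals^d$ consists of the points
$a_1+\cdots+a_r$ with $a_i\in A_i$. Sums of polytopes occur in elimination theory,
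tropical geometry, motion planning and the study of piecewise linear neural
networks, and in each of these areas their number of faces is a basic measure of
complexity (see \cite{AS,GS,MRZ}).

We consider the following question. If $P_1,\ldots,P_r$ are $d$-polytopes in
$\reals^d$ with $n_1,\ldots,n_r$ vertices, how large can the number
$f_k(P_1+\cdots+P_r)$ of $k$-faces be? For $r=1$ the answer is McMullen's Upper
Bound Theorem \cite{McM}. Gritzmann and Sturmfels \cite{GS} bounded the face numbers
of a sum in terms of the number of edge directions of the summands. Fukuda and
Weibel \cite{FW} settled the case of two $3$-polytopes. Sanyal \cite{San} showed that
the sum cannot have $n_1\cdots n_r$ vertices when $r\ge d$, and Weibel \cite{Wei}
expressed the face numbers of a generic sum of $r\ge d$ polytopes through those of
its subsums with fewer than $d$ terms. Karavelas and Tzanaki \cite{KT2} answered the
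question for two summands, and with Konaxis \cite{KKT} for three. Adiprasito and
Sanyal \cite{AS} then proved the general \emph{Upper Bound Theorem for Minkowski
sums} (UBTM): all face numbers are maximized at once by the Minkowski-neighborly
families. Karavelas and Tzanaki \cite{KT} gave a geometric proof for $r<d$. In both
papers the bound is defined by a recursion; a closed formula for the number of
vertices is due to Mont\'ufar, Ren and Zhang \cite{MRZ}.

The proofs in \cite{AS} and \cite{KT} are the only ones known to us. Both work with
the set $\cF$ of faces of the Cayley polytope that meet every summand, and with its
closure, and both go through the following stages:
\begin{enumerate}[1.]
\item Dehn--Sommerville equations, which exchange the $h$-vector of $\cF$ with that
  of its closure;
\item a recurrence of McMullen's type, which bounds the lower half of the $h$-vector
  of $\cF$;
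\item a separate bound for the lower half of the $h$-vector of the closure, obtained
  by regrouping an expansion with terms of both signs;
\item a construction that attains the bounds.
\end{enumerate}
For the first two stages, \cite{AS} develops relative Stanley--Reisner theory, while
\cite{KT} builds a simplicial polytope by iterated stellar subdivision and follows
its faces and links by means of Stirling and Eulerian numbers. The last stage is
deduced in \cite{AS} from \cite{MPP,Wei}, and in \cite{KT} from the asymptotics of a
family of determinants.

\emph{Our contribution.} We prove the UBTM for any number of $d$-polytopes, with its
equality case and its tightness (Theorems~\ref{thm:main} and~\ref{thm:tight}). The
proof uses only basic facts on polytopes, Euler's relation, and the theorems of
Carath\'eodory and Rolle. In place of the two $h$-vectors we use one polynomial $L_R$
for each subfamily $R$, an alternating sum over the subsums of $R$. The face numbers
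are non-negative combinations of the coefficients of these polynomials, and each
$L_R$ is palindromic (Section~\ref{sec:DS}). Stage~3 therefore disappears, and so
does the recursion in the definition of the bound. We derive the recurrence of
stage~2 by counting non-faces and by optimizing one linear function, with no
auxiliary subdivision (Section~\ref{sec:rec}). A short induction then gives the bound
(Section~\ref{sec:ub}), and Section~\ref{sec:tight} shows that it is attained.
Appendix~\ref{app} checks that our formula agrees with the recursive one in
\cite{KT}. We do not treat the further results of \cite{AS} on lower-dimensional
summands and on mixed faces.

Several ingredients have earlier sources. The use of the Cayley polytope and the
overall plan come from \cite{KT2,KKT,AS,KT}, and go back to \cite{McM}. The
polynomials $L_R$ are modelled on Stanley's local $h$-polynomials \cite{Sta}.
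Alternating sums over subsums, and the cancellation of facets at the end of
Lemma~\ref{lem:shell}, appear in Weibel's work \cite{Wei}. That lemma is a line
shelling \cite{BM} in dual form, and it plays the part of the inequalities between
links and non-links in \cite{KT2,KT}. The assumption $n_i\ge d+1$ is used to absorb
negative terms in \cite{KT}, as it is in Theorem~\ref{thm:lower}. Our construction
adapts that of Matschke, Pfeifle and Pilaud \cite[Theorem 2.6]{MPP}, from which we
take the idea of passing to second derivatives.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$ and $r\ge1$, and $P_1,\ldots,P_r$ are $d$-polytopes in
$\reals^d$. We regard their vertex sets $V_1,\ldots,V_r$ as disjoint sets of labelled
points, with union $V$, and put $n_i=|V_i|\ge d+1$. For
$S\subseteq[r]=\{1,\ldots,r\}$ we write $P_S=\sum_{i\in S}P_i$,
$V_S=\bigcup_{i\in S}V_i$ and $n_S=|V_S|$. We omit the braces in $S\sm\{i\}$ and
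$\tau\cup\{v\}$. For $\tau\subseteq V$ let
\[
 \tau_i=\tau\cap V_i,\qquad \supp\tau=\{i:\tau_i\ne\emptyset\},\qquad
 \ex\tau=|\tau|-|\supp\tau|.
\]

\subsection{The Cayley polytope}

For $w\in V_i$ define the vector $\hat w=(w,\mathbf e_i)\in\reals^d\times\reals^r$ and
the linear form
\[
 s_w(x,z)=z_i-\ip wx,\qquad (x,z)\in\reals^d\times\reals^r .
\]
A set $\tau\subseteq V$ is \emph{independent} if its vectors $\hat w$, or equivalently
its forms $s_w$, are linearly independent. In that case $\sum_{i\in\supp\tau}\conv\tau_i$
has dimension $\ex\tau$. Let $\mu_i(x)=\max_{w\in V_i}\ip wx$ and
$\mu=(\mu_1,\ldots,\mu_r)$. All the forms $s_w$ are non-negative at $(x,\mu(x))$, and
we set
\[
 \sigma(x)=\{w\in V: s_w(x,\mu(x))=0\}.
\]
Thus $\sigma_i(x)$ is the set of vertices of $P_i$ that maximize $\ip{\cdot}x$.

The \emph{Cayley polytope} is $\conv\{\hat w:w\in V\}$. The vertex sets of its faces
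are the sets $V_S$ and the sets $\sigma(x)\cap V_S$ with $x\ne0$. We call the family
$P_1,\ldots,P_r$ \emph{generic} if $\sigma(x)$ is independent for all $x\ne0$, that
is, if all faces of the second kind are simplices. This is the standing assumption of
\cite{KT}. Let
\begin{gather*}
 \cK=\{\tau\subseteq V:\tau\subseteq\sigma(x)\text{ for some }x\ne0\},\\
 \cF_S=\{\tau\in\cK:\supp\tau=S\},\qquad
 \cN_S=\{\rho\subseteq V:\rho\notin\cK,\ \supp\rho=S\}.
\end{gather*}
We refer to the members of $\cN_S$ as \emph{non-faces}. Note that $\cN_\emptyset$ is
empty. The next lemma is a form of the Cayley trick \cite{HRS}.

\begin{lemma}\label{lem:cayley}
For a generic family and $S\ne\emptyset$, the map
$\tau\mapsto\sum_{i\in S}\conv\tau_i$ is a bijection from $\cF_S$ to the non-empty
proper faces of $P_S$. The face corresponding to $\tau$ has dimension $\ex\tau$.
\end{lemma}

\begin{proof}
The face of $P_S$ with outer normal $x\ne0$ is $\sum_{i\in S}\conv\sigma_i(x)$, and it
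determines its summands. So it suffices to write each $\tau\in\cF_S$ as
$\sigma(x')\cap V_S$ with $x'\ne0$. Let $\tau\subseteq\sigma(x)$, $x\ne0$. By
independence there is a point at which $s_w=0$ for $w\in\tau$ and $s_w=1$ for
$w\in\sigma(x)\sm\tau$. Add a small positive multiple of it to $(x,\mu(x))$. At the
resulting point $(x',z')$ the forms $s_w$ vanish on $\tau$ and are positive on
$V\sm\tau$, as required.
\end{proof}

\subsection{Reduction to generic families}

Say that $V$ is in \emph{general position} if, for every $\tau\subseteq V$, the
vectors $\hat w$, $w\in\tau$, have the largest possible rank
$\min(|\tau|,d+|\supp\tau|)$. This can be achieved by an arbitrarily small motion of
the points. It implies that the family is generic, because for $x\ne0$ the vectors of
$\sigma(x)$ lie in a hyperplane of $\reals^{d+r}$.

The inequality in the next lemma is a known semicontinuity property \cite{EGK}; we
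include a proof in order to obtain the statement on equality.

\begin{lemma}\label{lem:generic}
There is a generic family of $d$-polytopes $P'_1,\ldots,P'_r$ with $n_1,\ldots,n_r$
vertices such that $f_k(P_{[r]})\le f_k(P'_{[r]})$ for $0\le k\le d-1$. Equality for
$k=d-1$ implies that $P_1,\ldots,P_r$ is itself generic.
\end{lemma}

\begin{proof}
Take a sequence of perturbations of $V$ that are in general position and converge to
$V$. Passing to a subsequence, we may assume that the moved points are all vertices,
and that all the perturbed families have the same set $\cF'=\cF'_{[r]}$. Let
$P'_1,\ldots,P'_r$ be one of these families. For $\tau\in\cF'$ form
$F(\tau)=\sum_i\conv\tau_i$ with the \emph{unperturbed} points. Each boundary point of
$P_{[r]}$ is a limit of boundary points of the perturbed sums, so it lies in some
$F(\tau)$.

Let $F$ be a $k$-face of $P_{[r]}$ with outer normal $x$. Given $p\in F$, choose
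$\tau\in\cF'$ minimal with $p\in F(\tau)$. Then $(p,1,\ldots,1)$ is a non-negative
combination of the vectors $\hat w$, $w\in\tau$. By minimality and Carath\'eodory's
theorem, $\tau$ is independent and the coefficients are positive. Since $p$ maximizes
$\ip\cdot x$, it follows that $\tau\subseteq\sigma(x)$. Hence $F$ is a finite union of
polytopes $F(\tau)$, of dimension $\ex\tau$, with $\tau\subseteq\sigma(x)$
independent. Those of dimension $k$ already cover $F$. Each such $\tau$ determines $F$
and labels a $k$-face of $P'_{[r]}$, which proves the inequality.

If equality holds for $k=d-1$, each facet $\sum_i\conv\sigma_i(x)$ equals a single
such $F(\tau)$. Comparing support functions gives $\conv\tau_i=\conv\sigma_i(x)$ for
all $i$. These sets consist of vertices, so $\sigma(x)=\tau$ is independent. Finally,
every $\sigma(x')$ with $x'\ne0$ is contained in $\sigma(x)$ for some facet normal
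$x$.
\end{proof}

From now on the family is assumed to be generic, except in Theorem~\ref{thm:main}.

\section{The Dehn--Sommerville equations}\label{sec:DS}

Let $\chi=1+(-1)^{d-1}$ be the Euler characteristic of the unit sphere of $\reals^d$.
We give a set $\tau\subseteq V$ the weight
\[
 \wt(\tau)=t^{\ex\tau}(1-t)^{d-1-\ex\tau},
\]
a power series in $t$ with lowest term $t^{\ex\tau}$. Put
$H_\emptyset=\chi\,(1-t)^{d-1}$ and, for $S\ne\emptyset$,
\begin{equation}\label{eq:H}
 H_S(t)=\sum_{\tau\in\cF_S}\wt(\tau)=\sum_{k=0}^{d-1}f_k(P_S)\,t^k(1-t)^{d-1-k}.
\end{equation}
The polynomials on which the proof rests are
\begin{equation}\label{eq:L}
 L_R=\sum_{S\subseteq R}(-1)^{|R\sm S|}H_S,\qquad\text{so that}\qquad
 H_{[r]}=\sum_{R\subseteq[r]}L_R .
\end{equation}

\begin{theorem}[Dehn--Sommerville equations]\label{thm:DS}
For every $R\subseteq[r]$ we have $L_R(t)=t^{d-1-|R|}L_R(1/t)$. In particular $L_R$
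has degree at most $d-1-|R|$, and $L_R=0$ if $|R|\ge d$.
\end{theorem}

\begin{proof}
Let $S\ne\emptyset$, and let $\tau\in\cK$ be a subset of $V_S$. The unit vectors $x$
with $\tau\subseteq\sigma(x)$ form a non-empty spherical polytope if
$\tau\ne\emptyset$, and the whole sphere if $\tau=\emptyset$. The normal fan of $P_S$
divides this set into open cells, one of dimension $d-1-\ex\sigma$ for each
$\sigma\in\cF_S$ that contains $\tau$. By Euler's relation,
\[
 \sum_{\sigma\in\cF_S,\ \sigma\supseteq\tau}(-1)^{d-1-\ex\sigma}=
 \begin{cases}1,&\tau\ne\emptyset,\\ \chi,&\tau=\emptyset.\end{cases}
\]
Multiply by $t^{|\tau|}(1-t)^{d+|S|-1-|\tau|}$ and sum over $\tau$. By the binomial
theorem the left side becomes $\sum_{\sigma\in\cF_S}(t-1)^{d-1-\ex\sigma}$. Grouping
the right side by $T=\supp\tau$, we obtain
\begin{equation}\label{eq:euler}
 t^{d-1}H_S(1/t)=\sum_{T\subseteq S}t^{|T|}(1-t)^{|S\sm T|}H_T(t).
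\end{equation}
This holds for $S=\emptyset$ too, as $(-1)^{d-1}\chi=\chi$. The alternating sum of
\eqref{eq:euler} over $S\subseteq R$ is
\[
 t^{d-1}L_R(1/t)=\sum_{T\subseteq R}t^{|T|}\bigl((1-t)-1\bigr)^{|R\sm T|}H_T(t)
 =t^{|R|}L_R(t).\qedhere
\]
\end{proof}

\section{The recurrence relation for the non-faces}\label{sec:rec}

We count non-faces in the same way as faces. Define
\[
 N_S=\sum_{\rho\in\cN_S}\wt(\rho),\qquad
 D_R=\sum_{S\subseteq R}(-1)^{|R\sm S|}N_S=\sum_{k\ge0}\delta_k(R)\,t^k ,
\]
and note that $\delta_k(\emptyset)=0$. We also set $\delta_{-1}(R)=0$. As we shall see
in Section~\ref{sec:ub}, the sum $L_R+D_R$ depends only on $d$ and the $n_i$, so our
aim is to show that $\delta_k(R)\ge0$ for small $k$. The tool is the following
theorem, which is proved in Section~\ref{sec:recproof} after two lemmas.

\begin{theorem}[Recurrence relation]\label{thm:rec}
There are integers $\beta_k(R)$, for $k\ge0$ and $\emptyset\ne R\subseteq[r]$, such
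that
\begin{equation}\label{eq:rec}
 (k+|R|)\,\delta_k(R)=(n_R-d+k)\,\delta_{k-1}(R)
 +\sum_{i\in R}(n_i-1)\,\delta_k(R\sm i)+\beta_k(R).
\end{equation}
They satisfy $\beta_k(R)\ge0$ if $|R|=1$, and
\begin{equation}\label{eq:beta}
 (|R|-1)\,\beta_k(R)+\sum_{j\in R}\beta_k(R\sm j)\ge0\qquad\text{if }|R|\ge2.
\end{equation}
\end{theorem}

\subsection{Non-faces through a vertex}

For $i\in S$ and $v\in V_i$, let $\cB_{S,v}$ be the set of those $\tau\in\cK$ for
which $\tau\cup v\in\cN_S$, and put
\begin{equation}\label{eq:B}
 B_{S,v}=(1-t)\sum_{\tau\in\cB_{S,v}}\wt(\tau\cup v)
 =\sum_{\tau\in\cB_{S,v}}t^{|\tau|+1-|S|}(1-t)^{d+|S|-1-|\tau|}.
\end{equation}

\begin{lemma}\label{lem:count}
For every $S\subseteq[r]$, with the prime denoting $d/dt$,
\[
 t(1-t)N_S'+(d-1)\,tN_S+|S|\,N_S
 =\sum_{i\in S}n_i\bigl(tN_S+(1-t)N_{S\sm i}\bigr)+\sum_{v\in V_S}B_{S,v}.
\]
\end{lemma}

\begin{proof}
For $i\in S$ and $v\in V_i$, let $X_v$ be the total weight of the $\rho\in\cN_S$ that
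contain $v$. Such a $\rho$ has $\rho\sm v$ in $\cN_S$, in $\cN_{S\sm i}$, or in
$\cK$. Since supersets of non-faces are non-faces, these three cases give
\[
 X_v=\frac{t}{1-t}\,(N_S-X_v)+N_{S\sm i}+\frac{B_{S,v}}{1-t},
\]
that is, $X_v=tN_S+(1-t)N_{S\sm i}+B_{S,v}$. Hence the right side of the lemma is
$\sum_{v\in V_S}X_v=\sum_{\rho\in\cN_S}(\ex\rho+|S|)\wt(\rho)$. This equals the left
side, because $t(1-t)\wt(\rho)'+(d-1)\,t\wt(\rho)=(\ex\rho)\wt(\rho)$.
\end{proof}

\subsection{Using a linear program to evaluate \texorpdfstring{$B_{S,v}$}{B}}

\begin{lemma}\label{lem:shell}
Let $i,j\in R$, where $j\ne i$ unless $R=\{i\}$, and let $v\in V_i$. Then
\[
 \sum_{\{i,j\}\subseteq S\subseteq R}(-1)^{|R\sm S|}B_{S,v}
\]
has non-negative coefficients.
\end{lemma}

\begin{proof}
Take a point $q$ in the interior of $P_j$ and let $c(x,z)=z_j-\ip qx$. Then
\begin{equation}\label{eq:cpos}
 c(x,\mu(x))>0\qquad\text{for all }x\ne0 .
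\end{equation}
For $\{i,j\}\subseteq S\subseteq R$, we regard $c$ and the $s_w$, $w\in V_S$, as forms
on $\reals^d\times\reals^S$. Let $\cT_S$ be the set of $\sigma\in\cF_S$ with
$|\sigma|=d+|S|-1$ and $v\notin\sigma$. Such a $\sigma$ labels a facet of $P_S$. If
$x$ is its outer normal, then at $(x,\mu(x))$ the forms of $\sigma$ vanish and $s_v$
does not. So the forms of $\sigma\cup v$ are a basis, and we can write
\begin{equation}\label{eq:c}
 c=\sum_{w\in\sigma\cup v}a_ws_w,\qquad U(\sigma)=\{w\in\sigma:a_w\ge0\}.
\end{equation}
Comparing the coefficients of $z$ and $x$ gives
\begin{equation}\label{eq:sums}
 \sum_{w\in(\sigma\cup v)_l}a_w=\begin{cases}1,&l=j,\\0,&l\in S\sm j,\end{cases}
 \qquad\qquad \sum_{w\in\sigma\cup v}a_ww=q .
\end{equation}
As $q$ ranges over $\reals^d$, the vector $(a_w)$ ranges over all solutions of the
equations on the left. Thus, for $w\in\sigma_l$, the coefficient $a_w$ is a
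non-constant affine function of $q$ unless $(\sigma\cup v)_l=\{w\}$. We choose $q$ so
that none of these finitely many non-constant functions vanishes, for any $S$ and
$\sigma$.

\smallskip
\emph{Claim: $\cB_{S,v}$ is the disjoint union of the intervals
$\{\tau:U(\sigma)\subseteq\tau\subseteq\sigma\}$, $\sigma\in\cT_S$.}

Suppose that $U(\sigma)\subseteq\tau\subseteq\sigma$. By \eqref{eq:sums}, $U(\sigma)$
meets $V_l$ for each $l\in S\sm i$, so $\tau\cup v$ has support $S$. If
$\tau\cup v\subseteq\sigma(x)$ for some $x\ne0$, then \eqref{eq:c} gives
$c(x,\mu(x))\le0$, contrary to \eqref{eq:cpos}. Hence $\tau\in\cB_{S,v}$.

Conversely, let $\tau\in\cB_{S,v}$, and maximize $c$ over
\[
 Q=\{(x,z)\in\reals^d\times\reals^S:\ s_w\ge0\ (w\in V_S),\quad
 s_w=0\ (w\in\tau),\quad s_v=1\}.
\]
Since $\tau\in\cK$ and $\tau\cup v\notin\cK$, the set $Q$ contains a point
$(x,\mu(x))$ with $x\ne0$, and $c>0$ there. Moreover $Q$ is bounded. Indeed, along a
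direction of recession $(x,z)$ the forms of $\tau\cup v$ vanish and the others are
non-negative; this forces $x=0$ because $\tau\cup v\notin\cK$, and then $z=0$ because
$\tau\cup v$ has support $S$. So $c$ has a positive maximum at a vertex $(x,z)$ of
$Q$.

The set $\tau$ meets $V_j$: for $j\ne i$ this follows from its support, and for
$S=\{i\}$ from $\{v\}\in\cK$. Hence $z_j=\mu_j(x)$, and $c>0$ implies $x\ne0$. It
follows that $\sigma=\{w\in V_S:s_w(x,z)=0\}$ belongs to $\cK$. At a vertex we have
$|\sigma|\ge d+|S|-1$, while $|\sigma|\le d+|\supp\sigma|-1$ by
Lemma~\ref{lem:cayley}. Therefore $\sigma\in\cT_S$. On $Q$,
\begin{equation}\label{eq:conQ}
 c=a_v+\sum_{w\in\sigma\sm\tau}a_ws_w ,
\end{equation}
and near our vertex the $s_w$, $w\in\sigma\sm\tau$, can be given arbitrary small
non-negative values. Optimality gives $a_w\le0$ for these $w$. In fact $a_w<0$ by the
choice of $q$, since $\tau\cup v$ contains another vertex of the same summand. Thus
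$U(\sigma)\subseteq\tau\subseteq\sigma$.

Finally, for any $\sigma\in\cT_S$ with $U(\sigma)\subseteq\tau\subseteq\sigma$,
formula \eqref{eq:conQ} shows that the point of $Q$ at which exactly the forms of
$\sigma$ vanish is the only maximizer of $c$. So $\tau$ determines $\sigma$, and the
claim is proved.

\smallskip
Summing \eqref{eq:B} over each interval by the binomial theorem, we get
\begin{equation}\label{eq:index}
 B_{S,v}=\sum_{\sigma\in\cT_S}t^{|U(\sigma)|+1-|S|}.
\end{equation}
It remains to compare different sets $S$. Each member of $\cT_S$ is $\sigma\cap V_S$
for a unique $\sigma\in\cT_R$, the one with the same outer normal. For
$\sigma\in\cT_R$, we have $\sigma\cap V_S\in\cT_S$ exactly when $|\sigma_l|=1$ for all
$l\in R\sm S$. In that case \eqref{eq:sums} gives $a_w=0$ for the $|R\sm S|$ vertices
of $\sigma\sm V_S$. So $\sigma$ and $\sigma\cap V_S$ have the same expansion
\eqref{eq:c}, and $|U(\sigma)|=|U(\sigma\cap V_S)|+|R\sm S|$. They therefore have the
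same exponent in \eqref{eq:index}. In the alternating sum, the terms that come from
$\sigma$ cancel if $|\sigma_l|=1$ for some $l\in R\sm\{i,j\}$. Otherwise there is only
the term with $S=R$, whose sign is positive.
\end{proof}

\subsection{The proof of Theorem \ref{thm:rec}}\label{sec:recproof}

For $i\in R$ and $v\in V_i$ let
$E_{R,v}=\sum_{\{i\}\subseteq S\subseteq R}(-1)^{|R\sm S|}B_{S,v}$, and define
$\beta_k(R)$ as the coefficient of $t^k$ in $\sum_{v\in V_R}E_{R,v}$. The definition
of $D_R$ gives
\[
 \sum_{\{i\}\subseteq S\subseteq R}(-1)^{|R\sm S|}N_S=D_R+D_{R\sm i},\qquad
 \sum_{\{i\}\subseteq S\subseteq R}(-1)^{|R\sm S|}N_{S\sm i}=D_{R\sm i}.
\]
So the alternating sum of the identities of Lemma~\ref{lem:count} over $S\subseteq R$
reads
\[
 t(1-t)D_R'+(d-1)\,tD_R+\sum_{i\in R}(D_R+D_{R\sm i})
 =\sum_{i\in R}n_i\,(tD_R+D_{R\sm i})+\sum_{v\in V_R}E_{R,v}.
\]
Its coefficient of $t^k$ is \eqref{eq:rec}. If $R=\{i\}$, the sum in
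Lemma~\ref{lem:shell} is $E_{R,v}$, so $\beta_k(R)\ge0$. If $j\ne i$, that sum is
$E_{R,v}+E_{R\sm j,v}$. Adding over all $j\in R$ and $v\in V_{R\sm j}$ gives
\eqref{eq:beta}.\qed

\section{Upper bounds}\label{sec:ub}

For $S\subseteq[r]$ let $m_S=\lfloor(d-1-|S|)/2\rfloor$.

\begin{definition}[\cite{AS,KT}]\label{def:nb}
A generic family is \emph{Minkowski-neighborly} if, for every non-empty
$S\subseteq[r]$, each set $\tau$ with support $S$ and
$|\tau|\le\lfloor(d+|S|-1)/2\rfloor$ belongs to $\cK$. Equivalently,
$\ex\rho>m_S$ for all $S$ and all $\rho\in\cN_S$.
\end{definition}

\begin{lemma}\label{lem:nb}
The family is Minkowski-neighborly if and only if $\delta_k(R)=0$ for all
$R\subseteq[r]$ and $0\le k\le m_R$.
\end{lemma}

\begin{proof}
The lowest term of $\wt(\rho)$ is $t^{\ex\rho}$, so the family is
Minkowski-neighborly exactly when no $N_S$ has a term of degree at most $m_S$. The
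lemma follows from $D_R=\sum_{S\subseteq R}(-1)^{|R\sm S|}N_S$ and
$N_S=\sum_{R\subseteq S}D_R$, because $m_S$ does not increase when $S$ grows.
\end{proof}

\subsection{Upper bounds for the lower half of \texorpdfstring{$L_R$}{LR}}

For $S\ne\emptyset$, the series $H_S+N_S$ is the total weight of all sets with support
$S$. Hence
\begin{equation}\label{eq:all}
 H_S+N_S=(1-t)^{d-1}\prod_{i\in S}\sum_{m\ge1}\binom{n_i}{m}
 \Bigl(\frac t{1-t}\Bigr)^{m-1}
 =(1-t)^{d-1}\prod_{i\in S}\Bigl(1+\frac{(1-t)^{1-n_i}-1}{t}\Bigr).
\end{equation}
For $S=\emptyset$ the left side exceeds the right side by $(-1)^{d-1}(1-t)^{d-1}$.
Taking alternating sums, we find
\begin{equation}\label{eq:lambda}
 L_R+D_R=(1-t)^{d-1}\biggl(\prod_{i\in R}\frac{(1-t)^{1-n_i}-1}{t}-(-1)^{d+|R|}\biggr)
 =:\sum_{j\ge0}\lambda_j(R)\,t^j .
\end{equation}
The numbers $\lambda_j(R)$ depend only on $d$ and the $n_i$. Explicitly, for
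$R\ne\emptyset$,
\[
 \lambda_j(R)=\sum_{\emptyset\ne T\subseteq R}(-1)^{|R\sm T|}
 \binom{n_T+|R\sm T|-d+j}{|R|+j}
 +(-1)^j\left[\binom{d-1}{|R|+j}-(-1)^{d+|R|}\binom{d-1}{j}\right].
\]

\begin{theorem}\label{thm:lower}
For all $R\subseteq[r]$ and $0\le k\le d-1$ we have $\delta_k(R)\ge0$. In other words,
the coefficient of $t^k$ in $L_R$ is at most $\lambda_k(R)$.
\end{theorem}

\begin{proof}
We use induction on $|R|+k$; the case $R=\emptyset$ is trivial. If $|R|=1$, every term
on the right of \eqref{eq:rec} is non-negative. Let $|R|\ge2$. For $j\in R$, equation
\eqref{eq:rec} for $R\sm j$ and the induction hypothesis give
$\beta_k(R\sm j)\le(k+|R|-1)\,\delta_k(R\sm j)$. By \eqref{eq:beta},
\[
 \beta_k(R)\ge-\frac{k+|R|-1}{|R|-1}\sum_{j\in R}\delta_k(R\sm j)
 \ge-(k+1)\sum_{j\in R}\delta_k(R\sm j).
\]
Substituting this in \eqref{eq:rec} yields
\[
 (k+|R|)\,\delta_k(R)\ge(n_R-d+k)\,\delta_{k-1}(R)
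 +\sum_{j\in R}(n_j-k-2)\,\delta_k(R\sm j),
\]
which is non-negative because $n_j\ge d+1\ge k+2$.
\end{proof}

\subsection{Upper bounds for the face numbers}

For $0\le k\le d-1$ define
\begin{equation}\label{eq:M}
 M_k=\chi_k+\sum_{\substack{R\subseteq[r]\\1\le|R|\le d-1}}\
 \sum_{j=0}^{d-1-|R|}\binom{d-1-j}{k-j}\,\lambda_{\min(j,\,d-1-|R|-j)}(R),
\end{equation}
where $\chi_0=\chi$, $\chi_k=0$ for $k>0$, and a binomial coefficient with negative
lower entry is zero.

\begin{theorem}[UBTM]\label{thm:main}
Let $d\ge2$ and $r\ge1$, and let $P_1,\ldots,P_r$ be any $d$-polytopes in $\reals^d$
with $n_1,\ldots,n_r$ vertices. Then
\[
 f_k(P_1+\cdots+P_r)\le M_k,\qquad 0\le k\le d-1 .
\]
Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item equality holds for all $k$;
\item equality holds for $k=d-1$;
\item the family is generic and Minkowski-neighborly.
\end{enumerate}
\end{theorem}

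\begin{proof}
Suppose first that the family is generic. By Theorem~\ref{thm:DS} and
\eqref{eq:lambda}, for $0\le j\le d-1-|R|$ the coefficient of $t^j$ in $L_R$ is
$\lambda_{j^*}(R)-\delta_{j^*}(R)$, where $j^*=\min(j,d-1-|R|-j)$, and all other
coefficients vanish. Insert this in $H_{[r]}=\chi(1-t)^{d-1}+\sum_{R\ne\emptyset}L_R$,
expand $t^j=\sum_k\binom{d-1-j}{k-j}t^k(1-t)^{d-1-k}$, and compare with \eqref{eq:H}.
The result is
\begin{equation}\label{eq:exact}
 f_k(P_{[r]})=M_k-\sum_{1\le|R|\le d-1}\ \sum_{j=0}^{d-1-|R|}
 \binom{d-1-j}{k-j}\,\delta_{j^*}(R).
\end{equation}
Theorem~\ref{thm:lower} now gives the bound. The index $j^*$ takes exactly the values
$0,\ldots,m_R$, and for $k=d-1$ all the binomial coefficients equal $1$. So the three
conditions are equivalent by Lemma~\ref{lem:nb}.

If the family is not generic, Lemma~\ref{lem:generic} shows that the bound still
holds, and that it is strict for $k=d-1$. Then all three conditions fail.
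\end{proof}

For example, if $d=3$ then $\lambda_0(\{i\})=n_i-2$ and
$\lambda_0(\{i,j\})=(n_i-1)(n_j-1)+1$. For two summands this gives $M_0=n_1n_2$,
$M_1=2n_1n_2+n_1+n_2-8$ and $M_2=n_1n_2+n_1+n_2-6$, the bounds of \cite{FW}.

\section{Tight bound construction}\label{sec:tight}

We place the vertices of $P_i$ near an arc of a moment curve that has been stretched
in a direction depending on $i$. Let $\gamma(u)=(u^2,u^3,\ldots,u^{d+1})$, and choose
sets $Y_i$ of $n_i$ numbers in the open intervals $(i,i+1)$. For $\varepsilon>0$ put
\[
 w_u=\gamma(u)+\frac u\varepsilon\,\gamma''(-i)+\eta_u\quad(u\in Y_i),\qquad
 P_i=\conv\{w_u:u\in Y_i\},
\]
where the vectors $\eta_u$ have length at most $\varepsilon$ and are chosen so that
the points $w_u$ are in general position.

\begin{theorem}\label{thm:tight}
Let $d\ge2$, $r\ge1$ and $n_i\ge d+1$. For small $\varepsilon$, the $P_i$ form a
generic Minkowski-neighborly family of $d$-polytopes with $n_1,\ldots,n_r$ vertices.
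Hence the bounds of Theorem~\ref{thm:main} are attained for all $k$ simultaneously.
\end{theorem}

\begin{proof}
Let $S\ne\emptyset$, and let $A_i\subseteq Y_i$, $i\in S$, be non-empty sets with
\[
 \nu:=\sum_{i\in S}(2|A_i|-1)\le d-1 .
\]
This is the size condition of Definition~\ref{def:nb}. We show that, for small
$\varepsilon$, there is an $x\ne0$ such that for each $i\in S$ the maximum of
$\ip{w_u}x$ over $u\in Y_i$ is attained exactly on $A_i$. This suffices: there are
only finitely many choices of $S$ and the $A_i$; the case $\nu=1$ shows that every
$w_u$ is a vertex; and general position makes the family generic and each $P_i$
full-dimensional.

We look for $x=(x_1,\ldots,x_{\nu+1},0,\ldots,0)$ and affine functions
$\ell_i(u)=a_iu+b_i$, $i\in S$, such that the polynomial $p(u)=\ip{\gamma(u)}x$
satisfies
\begin{equation}\label{eq:system}
 \begin{gathered}
 p(u)+\ip{\eta_u}x=\ell_i(u),\qquad p'(u)=a_i\qquad(i\in S,\ u\in A_i),\\
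 p''(-i)=-\varepsilon a_i\quad(i\in S),\qquad x_{\nu+1}=-1 .
 \end{gathered}
\end{equation}
This is a linear system with $\nu+2|S|+1$ equations and as many unknowns.

Consider first the limit system, in which $\varepsilon$ and the $\eta_u$ are zero.
Then $p-\ell_i$ has a double zero at each point of $A_i$. By Rolle's theorem $p''$ has
at least $2|A_i|-2$ zeros in $\conv A_i$, counted with multiplicity. With the zeros at
the points $-i$, this makes $\nu$ zeros. In the associated homogeneous system
$x_{\nu+1}=0$, so $\deg p''<\nu$; hence $p''=0$ and all unknowns vanish. The limit
system is therefore non-singular.

In its solution, $p''$ has degree $\nu$ and a negative leading coefficient, so it has
no zeros other than those just counted. By Rolle's theorem again, the zeros of
$p-\ell_i$ in $(i,i+1)$ are the points of $A_i$, each of multiplicity exactly two.
Thus $p-\ell_i$ does not change sign on this interval. The number of zeros of $p''$
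greater than $\max A_i$ is even, and none of them lies in $(i,i+1)$. So $p''<0$ on
$(\max A_i,i+1)$, and $p-\ell_i<0$ there. We conclude that $p-\ell_i<0$ on
$Y_i\sm A_i$.

For small $\varepsilon>0$, the system \eqref{eq:system} has a solution close to that
of the limit system. It satisfies $p(u)+\ip{\eta_u}x<\ell_i(u)$ for
$u\in Y_i\sm A_i$. For $i\in S$ and $u\in Y_i$ we then have
\[
 \ip{w_u}x=p(u)-a_iu+\ip{\eta_u}x\le b_i ,
\]
with equality exactly when $u\in A_i$.
\end{proof}

\appendix
\section{Agreement with the recursively defined bound}\label{app}

This appendix is not needed for the proof. It verifies that $M_k$ is the bound of
\cite{KT}. That paper defines numbers $\Phi^{(0)}_{j,d}(\boldsymbol n_R)$ for
$R\ne\emptyset$ and $0\le j\le d+|R|-1$. In terms of
$\Phi_R(t)=\sum_j\Phi^{(0)}_{j,d}(\boldsymbol n_R)\,t^j$, the defining conditions are
\begin{gather}
 \Phi^{(0)}_{j,d}(\boldsymbol n_R)=\sum_{\emptyset\ne S\subseteq R}(-1)^{|R\sm S|}
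 \binom{n_S-d-|R|+j}{j}\qquad\text{for }j\le|R|+m_R,\label{eq:A1}\\
 t^{d+|R|-1}\Phi_R(1/t)=\sum_{\emptyset\ne S\subseteq R}(1-t)^{|R\sm S|}\Phi_S(t).
 \label{eq:A2}
\end{gather}
They determine $\Phi_R$ by induction on $|R|$. The bound on $f_k(P_{[r]})$ is
\begin{equation}\label{eq:Xi}
 \sum_{j}\binom{d+r-1-j}{k+r-j}\,\Phi^{(0)}_{j,d}(\boldsymbol n_{[r]}),
\end{equation}
which is rewritten there in terms of cyclic polytopes and called
$\Xi_{k+r,d}(\boldsymbol n_{[r]})$. (We follow the indexing in the proof of the main
theorem of \cite{KT}; in its statement in the February 2015 version, some subscripts
are shifted by one.)

Take the family of Theorem~\ref{thm:tight}. We claim that
\[
 \Phi_R=t^{|R|}H_R-(-1)^{|R|}(1-t)^{d+|R|-1}.
\]
It suffices to check that these polynomials satisfy the two conditions. By
\eqref{eq:all},
\[
 t^{|R|}(H_R+N_R)-(-1)^{|R|}(1-t)^{d+|R|-1}
 =\sum_{\emptyset\ne S\subseteq R}(-1)^{|R\sm S|}(1-t)^{d+|R|-1-n_S}.
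\]
Since $t^{|R|}N_R$ has no term of degree at most $|R|+m_R$, this gives \eqref{eq:A1}.
By \eqref{eq:euler}, both sides of \eqref{eq:A2} equal
$t^{d-1}H_R(1/t)+(-1)^d(1-t)^{d+|R|-1}$, which proves the claim.

Now \eqref{eq:Xi} is the coefficient of $t^{k+r}(1-t)^{d-1-k}$ when $\Phi_{[r]}$ is
written in the basis $t^m(1-t)^{d+r-1-m}$, $0\le m\le d+r-1$. By the claim and
\eqref{eq:H}, this coefficient is $f_k(P_{[r]})$, and for our family that number is
$M_k$.

\end{document}
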